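\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Lozenge tilings of hexagons with a core and arbitrarily many satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Fischer conjectured that the number of lozenge tilings of a hexagon with a triangular core and three triangular satellites removed is the cube of the number of its cyclically symmetric tilings, times an explicit product. We prove this conjecture in full, odd satellites included. It is a special case of an identity that allows any number of satellites on the symmetry axes. We then show that the correlation of a core and $3m$ satellites pointing towards it obeys Coulomb's law, and we determine the multiplicative constant. The case $m=1$ is the main asymptotic theorem of Ciucu and Fischer, which until now was conditional on their conjecture.
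\end{abstract}

\maketitle

\section{Introduction}

By a theorem of MacMahon \cite{MacM}, the lozenge tilings of a hexagon on the triangular lattice are counted by a product formula. Andrews \cite{And} proved the same for the tilings of a regular hexagon that are invariant under rotation by $120^\circ$. Write $\M(R)$ for the number of tilings of a region $R$, and $\M_r(R)$ for the number of invariant ones. For the regular hexagon $H_n$ the two formulas give
\[
\M(H_n)=\M_r(H_n)^3\prod_{i=1}^n\left(\frac{3i-2}{3i-1}\right)^2 .
\]
Ciucu, Eisenk\"olbl, Krattenthaler and Zare \cite{CEKZ} extended MacMahon's formula to hexagons with a central triangular hole, the core.

Ciucu and Fischer \cite{CF} studied the regions $S_{n,a,b,k}$ in which three further triangles, the satellites, are removed around the core. Lai and Rohatgi \cite{LR} had found product formulas for $\M_r(S_{n,a,b,k})$. The central conjecture of \cite{CF} gives $\M/\M_r^3$ for these regions.\footnote{Statements of \cite{CF} are numbered as in its arXiv version.} That paper proves the case $b=0$ and, for even $b$, checks the leading coefficient in $a$. The general case is postponed, and we know of no proof in the literature.

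The motivation is Ciucu's conjecture \cite{ov} that holes in a random tiling interact like two dimensional electric charges. Results of this kind were proved for symmetric systems with one odd hole in \cite{sc}, and for holes of even side on the torus in \cite{ec}. Monomers on the square lattice are treated in \cite{Dub}. The regions $S_{n,a,b,k}$ can have three non-collinear odd holes, and \cite[Theorem 2]{CF} derives the electrostatic law for them from the conjectured formula.

In this paper we prove the conjecture of Ciucu and Fischer, and extend both it and their asymptotic theorem to arbitrarily many satellites. We use Kasteleyn's method \cite{Kas}, in the language of monomials of Cook and Nagel \cite{CN}. As in \cite{Kup}, \cite[Section 10]{CEKZ} and \cite[Section 7]{CF}, the rotation splits the determinant into three factors. The new point is that, in suitable bases, all three factors are block triangular, and their blocks differ only by row and column scalings. The ratio $\M/\M_r^3$ can therefore be found without evaluating any determinant.

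\section{Statement of main results}

One family of lattice lines is horizontal, and vertical distances are measured in rows of the lattice. All removed triangles point up. Start with an up-pointing lattice triangle $\mathcal T$ of side $T$, and remove
\begin{itemize}
\item its three corner triangles of side $n\ge0$, which leaves a hexagon;
\item a concentric triangle of side $a\ge0$, the \emph{core} (a point if $a=0$);
\item finitely many triangles symmetric about the vertical axis of $\mathcal T$, together with their images under rotation by $\pm120^\circ$. These are the \emph{satellites}.
\end{itemize}
A satellite on the vertical axis is \emph{lower} or \emph{upper} according as it lies below or above the core, and the same name is given to its rotated images. Let $B$ be the sum of the sides of the satellites on the vertical axis. We call the resulting region a \emph{constellation} if the removed triangles have disjoint interiors, $T=3n+a+3B$, and
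\begin{enumerate}
\item[(E)] the core and the satellites on the vertical axis have even sides, with the possible exception of the lowest of these holes.
\end{enumerate}
The equation for $T$ says that the region has equally many unit triangles of each orientation. Condition (E) says that consecutive holes on the axis are an even number of rows apart; it is condition (ii) of \cite[Section 2]{CF}.

The two families of \cite{CF} are constellations. The region $S_{n,a,b,k}$, with $a$ even and $k\le n/2$, has one lower satellite of side $b$ on the axis, $2k$ rows below the core. The region $S'_{n,a,b,k}$, with $b$ even, has one upper satellite of side $b$ on the axis, $2k$ rows above the core.

A \emph{gap} is a segment of the vertical axis running from the base of the core or of a lower satellite down to the next hole, or to the base of $\mathcal T$. Consider the gaps, and the vertical altitudes of the top corner triangle and of the upper satellites on the axis. On each of these segments, \emph{mark} the interior points that lie $1,3,5,\dots$ rows below its upper end. For each marked point record $\delta$, three times its distance in rows from the center of $\mathcal T$. Let $\mathcal D$ be the multiset of these numbers, and put
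\[
\tau=1\quad(n\text{ even}),\qquad \tau=\frac{T-1}{2T-3n+1}\quad(n\text{ odd}).
\]

\begin{theo}\label{ratio}
For every constellation $R$,
\[
\M(R)=\M_r(R)^3\left[\tau\prod_{\delta\in\mathcal D}\frac{\delta-1}{\delta+1}\right]^2 .
\]
\end{theo}

Write $\Pi(x,k)=\prod_{i=1}^k\frac{x+6i-4}{x+6i-2}$. Listing the marked points gives the following.

\begin{cor}\label{conj}
With $T=3n+a+3b$ and $n'=\lfloor n/2\rfloor$,
\begin{align*}
\M(S_{n,a,b,k})&=\M_r(S_{n,a,b,k})^3\,\bigl[\tau\,\Pi(a,k)\,\Pi(a+3b+6k,n'-k)\,\Pi(2T-6n',n')\bigr]^2,\\
\M(S'_{n,a,b,k})&=\M_r(S'_{n,a,b,k})^3\,\bigl[\tau\,\Pi(a,n'+\tfrac b2)\,\Pi(2a+6k,\tfrac b2)\,\Pi(2T-6n',n')\bigr]^2 .
\end{align*}
In particular, Conjecture 1 of \cite{CF} holds:
\[
\frac{\M(S_{n,a,b,k})/\M(S_{n,a,b,0})}{\bigl(\M_r(S_{n,a,b,k})/\M_r(S_{n,a,b,0})\bigr)^3}
=\left[\prod_{i=1}^k\frac{(a+6i-4)(a+3b+6i-2)}{(a+6i-2)(a+3b+6i-4)}\right]^2 .
\]
\end{cor}

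The last identity is the quotient of the first by its case $k=0$, since $\Pi(x,n')=\Pi(x,k)\Pi(x+6k,n'-k)$. The counts $\M_r$ are given by the product formulas of \cite[Theorems 2.1 and 2.2]{LR}, which also show that $\M_r(S_{n,a,b,k})\ne0$. Thus Corollary \ref{conj} gives product formulas for the number of tilings of both families.

We turn to correlations. Fix positive integers $b_1,\dots,b_m$ and $a\ge0$, with $a,b_1,\dots,b_{m-1}$ even and $b_m$ arbitrary. Let $R_n$ be the constellation with no upper satellites, whose lower satellites have sides $b_1,\dots,b_m$ from the core outwards, the $j$th lying $2k_j$ rows below the preceding hole. Let $R_n^0$ be the same hexagon with only a core of side $a+3B$ removed. Define
\[
\omega=\lim_{n\to\infty,\ n\text{ even}}\frac{\M(R_n)}{\M(R_n^0)} .
\]
For $m=1$ this is the correlation $\omega(a,b,k)$ of \cite{CF}, because removing the forced lozenges of $S_{n,a,b,0}$ leaves $R_n^0$. Let $G$ be the Barnes function, so that $G(1)=1$ and $G(z+1)=\Gamma(z)G(z)$.

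\begin{theo}\label{asym}
The limit $\omega$ exists. Put $r_j=k_1+\dots+k_j$. As $k_1,\dots,k_m\to\infty$ with all ratios $k_i/k_j$ bounded,
\[
\omega\sim\left[\frac{G(\frac a2+1)}{G(\frac{a+3B}2+1)}\right]^2
\left\{\prod_{j=1}^m3^{b_j^2/4}\,G\!\left(\tfrac{b_j}2+1\right)^2r_j^{\,b_j(a+b_j)/2}
\prod_{i<j}\bigl(r_j^3-r_i^3\bigr)^{b_ib_j/2}\right\}^3 .
\]
\end{theo}

For $m=1$ this is \cite[Theorem 2]{CF} with its conjectural hypothesis removed. An exact formula for $\omega$ is given in Proposition \ref{exact}. The proofs of Theorems \ref{ratio} and \ref{asym} do not use any earlier enumeration result.

\section{Consequences for the correlation of holes}

In \cite[Conjecture 4]{CF}, a triangular hole of side $s$ is predicted to contribute the constant
\[
C(s)=3^{s^2/8}(2\pi)^{-s/2}G\!\left(\tfrac s2+1\right)^2 .
\]
Theorem \ref{asym} confirms this for the correlation $\omega$.

\begin{cor}
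Let $O_0,\dots,O_{3m}$ be the core and the satellites, with sides $s_0,\dots,s_{3m}$, and let $\operatorname{d}$ be the Euclidean distance between centers. In the regime of Theorem \ref{asym},
\[
\omega\sim\frac{\prod_iC(s_i)}{C(a+3B)}\prod_{i<j}\operatorname{d}(O_i,O_j)^{s_is_j/2}.
\]
\end{cor}

\begin{proof}
Asymptotically, the $j$th satellites are at distance $\sqrt3\,r_j$ from the core and $3r_j$ from each other. For $i<j$, the three distances from an $i$th satellite to the $j$th satellites have product $3^{3/2}(r_j^3-r_i^3)$. The distances therefore contribute $3$ to the power $\frac34aB+\frac32\sum b_j^2+\frac94\sum_{i<j}b_ib_j$. The constants contribute $3$ to the power $\frac18\bigl(a^2+3\sum b_j^2-(a+3B)^2\bigr)$. These exponents add up to $\frac34\sum b_j^2$. The powers of $2\pi$ cancel, and the other factors are those of Theorem \ref{asym}.
\end{proof}

\section{Determinantal formulas for $\M(R)$ and $\M_r(R)$}

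Let $R$ be a constellation. Put $d=T-1$ and $N=n+B$, so that $T=3N+a$. Heights are measured from the base of $\mathcal T$, and rows are numbered from $0$.

As in \cite{CN}, label the up-pointing unit triangles of $\mathcal T$ by the monomials of degree $d$ in $u,v,w$, and the down-pointing ones by the monomials of degree $d-1$. The triangle $\nu$ is adjacent to $u\nu$, $v\nu$ and $w\nu$, and $\deg_u$ is the row number. The core consists of the multiples of $(uvw)^N$. A triangle of side $s$ on the vertical axis with base at height $p$ consists of the multiples of its \emph{generator} $u^p(vw)^{(T-p-s)/2}$. The reflection $\sigma$ exchanges $v$ and $w$, and the rotation acts by $(\rho F)(u,v,w)=F(v,w,u)$.

\subsection{Signs}
From now on $b$ is the side of the lowest hole on the vertical axis and $p$ is the height of its base. Call a row \emph{free} if it is crossed by a gap. The number of free rows is $n$ plus the sum of the sides of the upper satellites on the axis. By (E), it follows that $p\equiv n\pmod 2$.

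For a free row $x$, put $\varepsilon_x=(-1)^b$ if $x<p$ and $\varepsilon_x=1$ otherwise. Let $\nu_x=u^xv^yw^z$ be the down-pointing triangle of that row with $z-y\in\{0,1\}$. Since $x<N$, we have $z\ge N$.

In row $x$, exactly one edge of the dual graph joins triangles with $\deg_w-\deg_v$ equal to $0$ and $1$. It joins $\nu_x$ to $v\nu_x$ or to $w\nu_x$. Give this edge and its rotated images the weight $\varepsilon_x$, and give all other edges weight $1$. Let $\mathcal K$ be the weighted biadjacency matrix of the dual graph of $R$, with rows indexed by the up-pointing triangles. The rotation acts freely on this graph; let $\overline{\mathcal K}$ be the corresponding matrix of the quotient graph.

\begin{lem}\label{signs}
$\M(R)=|\det\mathcal K|$ and $\M_r(R)=|\det\overline{\mathcal K}|$.
\end{lem}

\begin{proof}
Superimpose two perfect matchings. The ratio of their terms in the determinant is a product over the resulting cycles, in which a cycle of length $2L$ contributes $(-1)^{L-1}$ times the product of its weights.

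By Euler's formula, a cycle of length $2L$ in the honeycomb lattice that encloses $V$ vertices has $L-1\equiv V\pmod2$. The enclosed vertices in $R$ are matched among themselves, and a hole of side $s$ has $s^2$ vertices. So $V$ has the parity of the number of enclosed odd holes. The negative edges are those crossed by three rays running to the outside. There is one ray from each odd satellite, or there are three from the core if it is odd. Hence the product of the weights is also $(-1)^V$, and every cycle contributes $1$.

Invariant tilings are the perfect matchings of the quotient. A cycle in the quotient lifts either to three cycles of the same length or to one of triple length. In both cases it contributes the same sign as a lift.
\end{proof}

\subsection{Reduction to the free rows}
We evaluate Laurent polynomials in $u,v,w$ at $v=1$, $w=-1-u$, and expand them as Laurent series in $u$. We write $\Res$ for the coefficient of $u^{-1}$. For a free row $x$, let $\varphi_x=1/(uvw\,\nu_x)$.

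Let $\mathcal F$ be the set of monomials $g\,u^{s-1-j}v^j$ with $0\le j<s$. Here $g$ and $s$ are the generator and the side of the top corner triangle or of an upper satellite on the axis. With $\xi$ a primitive cube root of unity, define
\begin{equation}\label{Dr}
D_r=\det\Bigl(\Res\bigl[(\xi^r\rho F+\varepsilon_x\xi^{-r}\rho^{-1}F)\,\varphi_x\bigr]\Bigr)_{x\text{ free},\ F\in\mathcal F}.
\end{equation}

\begin{lem}\label{reduce}
$\M_r(R)=|D_0|$ and $\M(R)=|D_0|\,|D_1|^2$.
\end{lem}

\begin{proof}
Let $\Omega$ be $\mathcal T$ with only the core and the lower satellites removed, and let $\mathcal K_\Omega$ be its weighted biadjacency matrix. Call the triangles $v\nu_x$, for $x$ free, and their rotated images \emph{pivots}.

\emph{Step 1: deleting the pivot rows of $\mathcal K_\Omega$ leaves a matrix of determinant $\pm1$.}
For $x<N$, let layer $x$ consist of the monomials whose smallest exponent is $x$. A down-pointing triangle in layer $x$ has neighbors only in layers $x$ and $x+1$, so the matrix is block triangular. The graph of a full layer is a cycle, with a pendant up-pointing triangle attached at each of its three corners. The pivots (if $x$ is free) or the satellites (if it is not) remove an arc from each side of the cycle, and this arc begins and ends with an up-pointing triangle. What remains are three trees. Each is a path with down-pointing ends and one pendant triangle, so it has a unique perfect matching.

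\emph{Step 2: the left kernel.}
Fix a free row $x$, with $\nu_x=u^xv^yw^z$. If $\mu$ is a monomial of degree $d$, then $\mu\varphi_x$ has degree $-2$. Hence $\Res(\mu\varphi_x)=0$ unless $\mu$ lies in one of the disjoint cones
\[
C_v=\{\deg_u\le x,\ \deg_v\le y\},\qquad C_w=\{\deg_u\le x,\ \deg_w\le z\}.
\]
Define $\psi_x(\mu)$ to be $\Res(\mu\varphi_x)$ on $C_v$, to be $\varepsilon_x\Res(\mu\varphi_x)$ on $C_w$, and to be $0$ elsewhere. We claim that $\psi_x\mathcal K_\Omega=0$.

The cones avoid the core and the lower satellites. Indeed, the core and the satellites off the vertical axis have $\deg_u\ge N$. A lower satellite on the axis either lies above row $x$ or has $\deg_v,\deg_w>z$.

The cones also contain no endpoint of a negative edge, except possibly of the one at $\nu_x$. Below row $x$ we have $\deg_w-\deg_v\ge2$ on $C_v$ and $\deg_w-\deg_v\le-1$ on $C_w$. The up-pointing endpoints of the rotated negative edges have $\deg_u\ge N$.

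A down-pointing triangle $\nu\ne\nu_x$ cannot have neighbors in both cones, since it would then divide $\nu_x$. So the relation at $\nu$ follows from $u+v+w=0$. At $\nu_x$, the values of $\psi_x$ on $u\nu_x,v\nu_x,w\nu_x$ are $0,-\varepsilon_x,1$, and one of the last two edges carries the weight $\varepsilon_x$. This proves the claim.

Moreover, $\psi_x$ vanishes on $v\nu_{x'}$ for $x'>x$ and on all rotated pivots. So the functions $\psi_x$ and their rotations, restricted to the pivots, form a triangular matrix with diagonal entries $\pm1$.

\emph{Step 3.}
Append to $\mathcal K_\Omega$ a unit column for each triangle $\rho^jF$, with $F\in\mathcal F$ and $j=0,1,2$. These triangles line one side of each corner triangle and each upper satellite, and the rest of such a triangle is uniquely tileable. Hence the enlarged matrix has determinant $\pm\det\mathcal K$.

Now replace the pivot rows by the combinations of rows given by the $\psi_x$ and their rotations. By Step 2 this changes the determinant at most by a sign. By Step 1, it follows that $\det\mathcal K$ is, up to sign, the determinant of the block circulant with blocks $A_j=(\psi_x(\rho^jF))$. Thus
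\[
\det\mathcal K=\pm\prod_{r=0}^2\det(A_0+\xi^rA_1+\xi^{2r}A_2).
\]
The same three steps in the quotient graph, where each layer leaves one tree, give $\det\overline{\mathcal K}=\pm\det(A_0+A_1+A_2)$.

We have $A_0=0$, because $\deg_uF\ge N$. The removed triangle containing $\rho F$ is disjoint from its mirror image, so $\deg_v>\deg_w$ on it and it misses $C_v$. Similarly $\rho^{-1}F\notin C_w$. Multiplying row $x$ by $\varepsilon_x$ shows that the $r$th factor is $\pm D_r$. Finally, $D_2=\overline{D_1}$.
\end{proof}

\subsection{Block triangular form}
Let $X^-$ be the set of $x$ such that $x+1$ is the height of a marked point in a gap. Let $I^-$ be the set of $i$ such that $d-2i$ is the height of a marked point above the core. If $n$ is even, put $X^+=X^-$ and $I^+=I^-$. If $n$ is odd, put $X^+=X^-\cup\{-1\}$ and $I^+=I^-\cup\{\frac{n-1}2\}$. Then $|X^\pm|=|I^\pm|$.

For $x\in X^+$ we write from now on
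\[
y=(d-1-x)/2 .
\]
This is an integer unless $x<p$ and $b$ is odd. Since $x\le N-2$, we have $y\ge N$ and $y-x\ge2$.

Let $(z)_j=\Gamma(z+j)/\Gamma(z)$ be the Pochhammer symbol. Define $\kappa(\alpha,\gamma)=(\gamma+1)_{\alpha-1}/\alpha!$ for integers $\alpha\ge0$, and $\kappa(\alpha,\gamma)=0$ for integers $\alpha<0$. Set
\[
K_1=\bigl(\kappa(x+1-i,\,y-i)\bigr)_{x\in X^+,\,i\in I^+},\qquad
K_2=\bigl(\kappa(x-i,\,y-i)\bigr)_{x\in X^-,\,i\in I^-}.
\]
Determinants of this type go back to Mills, Robbins and Rumsey \cite{MRR}.

\begin{prop}\label{blocks}
We have
\begin{align*}
|D_0|&=|\det K_1\det K_2|\prod_{x\in X^-}(y-x)\prod_{i\in I^+}(d-3i),\\
|D_1|&=|\det K_1\det K_2|\prod_{x\in X^+}(y-x-1)\prod_{i\in I^-}(d-1-3i).
\end{align*}
\end{prop}

\begin{proof}
We first change bases in \eqref{Dr}, without changing $|D_r|$.

\emph{Columns.} Modulo $u+v+w$, the monomials $u^{s-1-j}v^j$ are related to the monomials $u^{s-1-2j}(vw)^j$ and $v\,u^{s-2-2j}(vw)^j$ by a triangular matrix with diagonal entries $\pm1$. Also $v=\frac12(v-w)-\frac12u$. So, with $f_i=u^{d-1-2i}(vw)^i$, we may replace $\mathcal F$ by
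\[
uf_i\quad(i\in I^+),\qquad \tfrac12(v-w)f_i\quad(i\in I^-).
\]

\emph{Rows.} Put $\chi_x=u^{-x-2}(1+u)^{-y-1}$. We may replace the $\varphi_x$ by
\[
u\chi_x\quad(x\in X^-),\qquad \tfrac12(v-w)\chi_x\quad(x\in X^+).
\]
For a gap between two holes, this holds because $\varphi_x=\pm u\chi_x$ and $\varphi_{x+1}=\pm v\chi_x$. For the last gap, both the old and the new series have leading terms $\pm u^{-1},\dots,\pm u^{-p}$. Only their principal parts matter, and the sign $\varepsilon$ is constant on the gap. In all cases, the sign $\varepsilon$ attached to $\chi_x$ is $(-1)^{2y}$.

\emph{Entries.} Let $F$ be a form of degree $d+1$. The substitution $u\mapsto-u/(1+u)$ turns $\sigma F$ into $(-1-u)^{-d-1}F$. By invariance of residues,
\[
\Res(\sigma F\cdot\chi_x)=-(-1)^{2y}\Res(F\chi_x).
\]
For linear forms $L$ and $L'$, put $[L,L']=\Res\bigl(\rho(Lf_i)\,L'\chi_x\bigr)$. Since $\rho^{-1}=\sigma\rho\sigma$ and $\sigma f_i=f_i$, the entry in row $L'\chi_x$ and column $Lf_i$ is
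\[
\xi^r[L,L']-\xi^{-r}[\sigma L,\sigma L'].
\]
Put $\alpha=x-i$ and $\gamma=y-i$, and let $e_j$ be the coefficient of $u^j$ in $(1+u)^{-\gamma-1}$. We have $\rho f_i=(-u)^i(1+u)^i$, $\rho u=1$, $\rho(v-w)=-1-2u$ and $v-w=2+u$. Dropping the column factor $(-1)^i$, we get
\begin{align*}
P&:=[u,u]=e_\alpha, & Q&:=[u,v-w]=2e_{\alpha+1}+e_\alpha,\\
Q'&:=[v-w,u]=-e_\alpha-2e_{\alpha-1}, & P'&:=[v-w,v-w]=-2e_{\alpha+1}-5e_\alpha-2e_{\alpha-1}.
\end{align*}
In particular, $P'=Q'-Q-3P$. With rows and columns in the order listed above,
\[
|D_r|=\left|\det\begin{pmatrix}(\xi^r-\xi^{-r})P&\frac12(\xi^r+\xi^{-r})Q'\\[3pt]
\frac12(\xi^r+\xi^{-r})Q&\frac14(\xi^r-\xi^{-r})P'\end{pmatrix}\right| .
\]
For $r=0$ this is $|\det Q\,\det Q'|$.

For $r=1$, put $\eta=\xi-\xi^{-1}$, so that $\eta^2=-3$. Subtract $\eta/2$ times each column $uf_i$ from the column $\frac12(v-w)f_i$. Then add $\eta/2$ times each row $u\chi_x$ to the row $\frac12(v-w)\chi_x$. For $x=-1$ we have $P=Q'=0$, so nothing needs to be added. Since $P'=Q'-Q-3P$, the result is
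\[
\begin{pmatrix}\eta P&-\frac12(Q'-3P)\\[3pt]-\frac12(Q+3P)&0\end{pmatrix}.
\]
The off-diagonal blocks are square, indexed by $X^-\times I^-$ and $X^+\times I^+$.

It remains to compute these entries. We have $(-1)^je_j=(j+\gamma)\kappa(j,\gamma)=(j+1)\kappa(j+1,\gamma)$. Using $\alpha+2\gamma=d-1-3i$ and $\gamma-\alpha=y-x$, we find that, up to the common sign $-(-1)^{x-i}$,
\begin{align*}
Q&=(d-3i)\,\kappa(\alpha+1,\gamma), & \tfrac12(Q+3P)&=(y-x-1)\,\kappa(\alpha+1,\gamma),\\
Q'&=(y-x)\,\kappa(\alpha,\gamma), & \tfrac12(Q'-3P)&=(d-1-3i)\,\kappa(\alpha,\gamma).
\end{align*}
Taking out the row and column factors completes the proof.
\end{proof}

\section{Proof of Theorem \ref{ratio}}

A marked point at height $x+1$ in a gap has $\delta=T-3(x+1)=2(y-x)-1$. A marked point at height $d-2i$ above the core has $\delta=3(d-2i)-T=2(d-3i)-1$. Hence the quotients
\[
\frac{y-x-1}{y-x}\quad(x\in X^-),\qquad \frac{d-1-3i}{d-3i}\quad(i\in I^-)
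\]
are exactly the numbers $(\delta-1)/(\delta+1)$ with $\delta\in\mathcal D$.

If $n$ is odd, the index $x=-1$ contributes the factor $(T-1)/2$ to $|D_1|$, and the index $i=(n-1)/2$ contributes the factor $(2T-3n+1)/2$ to $|D_0|$. Proposition \ref{blocks} therefore gives
\[
|D_1|=|D_0|\,\tau\prod_{\delta\in\mathcal D}\frac{\delta-1}{\delta+1},
\]
and the theorem follows from Lemma \ref{reduce}. \hfill$\square$

\section{An exact formula for the correlation}

We now consider $R_n$ and $R_n^0$ for even $n$. Put
\begin{gather*}
k=r_m,\qquad \beta=B/2,\qquad \lambda=b_m/2,\qquad h=\beta-\lambda,\qquad \ell=k+h,\\
c_1=\tfrac a2+1,\qquad c_2=\tfrac a2+2 .
\end{gather*}
Divide the axis between the core and the last satellite of $R_n$ into $\ell$ segments of two rows each, numbered $g=0,\dots,\ell-1$ from the top. Let $J$ be the set of the $k$ segments lying in gaps, and $H$ the set of the $h$ segments lying in satellites.

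\begin{prop}\label{exact}
The limit $\omega$ exists, and
\begin{equation}\label{omega}
\omega=\frac{G(c_1)^2\,G(\lambda+1)^6}{G(c_1+3\beta)^2}\,\Phi(\ell)\,(U_{c_1}U_{c_2})^3\prod_{g\in H}(c_1+3g)(c_2+3g)^2,
\end{equation}
where
\begin{align*}
\Phi(\ell)&=\left[\frac{G(\ell+1)^2\,G(c_1+\ell+2\lambda)}{G(\ell+\lambda+1)^2\,G(c_1+\ell)}\right]^3
\frac{G(c_1+3\ell)\,G(c_1+3\ell+3\lambda)^2}{G(c_1+3\ell+2\lambda)^3},\\
U_c&=\Bigl|\det\bigl(\Psi_l(g)\bigr)_{g\in H,\ 0\le l<h}\Bigr|\prod_{t=0}^{h-1}\frac{\Gamma(c+\ell+2\lambda+2t)}{\Gamma(\ell-t)},\\
\Psi_l(g)&=\sum_{s=l}^{\ell-1}(-1)^s\binom{\beta-l-1}{s-l}(g-s+1)_{c+3s-1}\frac{\Gamma(\lambda+\ell-s)}{\Gamma(c+\ell+2s)} .
\end{align*}
\end{prop}

For $m=1$ we have $H=\emptyset$ and $U_c=1$, so \eqref{omega} is a product formula for $\omega(a,b,k)$.

\subsection{The limit $n\to\infty$}
The following lemma supplies the column operations we need. Write
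\[
\kappa_i(x,y)=\frac{\Gamma(x+y-2i)}{\Gamma(x-i+1)\Gamma(y-i+1)} .
\]

\begin{lem}\label{V}
Let $j\ge0$ and $e>3j$. On the line $x+2y=e$, the functions
\begin{align*}
V_j^0(x,y)&=\frac{\Gamma(x+y-2j)}{\Gamma(x+1)\Gamma(y)}\left(\tfrac x2-j+1\right)_j(y-2j+1)_{j-1},\\
V_j^1(x,y)&=\frac{\Gamma(x+y-2j)}{\Gamma(x+1)\Gamma(y+1)}\left(\tfrac{x+1}2-j\right)_j(y-2j)_j
\end{align*}
are linear combinations of $\kappa_0,\dots,\kappa_j$ with constant coefficients.
\end{lem}

\begin{proof}
We have $V_0^0=V_0^1=\kappa_0$ and $\kappa_i(x-1,y-1)=\kappa_{i+1}(x,y)$. So the lemma follows by induction from
\begin{align*}
2V_j^0(x,y)&=V_{j-1}^1(x-1,y-1),\\
2(e-2j)V_j^1(x,y)&=(e-4j+1)V_{j-1}^0(x-1,y-1)-2(2j-1)V_{j-1}^1(x,y).
\end{align*}
The first relation is immediate. After cancelling common factors, the second reads
\begin{multline*}
(e-2j)(x-2j+1)(y-2j)(y-2j+1)\\
=(e-4j+1)\,xy(y-1)-2(2j-1)(x+y-2j)(x+y-2j+1)(y-j).
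\end{multline*}
With $x=e-2y$, both sides are cubics in $y$ with the same leading coefficient. Both vanish at $y=2j$, at $y=2j-1$ and at $x=2j-1$. These points are distinct for generic $e$, so the identity holds for all $e$.
\end{proof}

The regions $R_n$ and $R_n^0$ have the same $d$ and the same set $I^\pm=\{0,\dots,\frac n2-1\}$. In both, $X^\pm$ contains $0,2,\dots,n-2k-2$. Its remaining $k$ elements are given by
\[
x=n+B-2-2g,\qquad y=n+B+\tfrac a2+g,
\]
where $g$ runs over $J$ for $R_n$, and over $J^0=\{\beta,\beta+1,\dots,\beta+k-1\}$ for $R_n^0$. For these elements,
\[
(y-x-1)^2(y-x)=(c_1+3g)^2(c_2+3g)=:q(g).
\]

Replace the columns of $K_1$ by $V_j^1(x+1,y)$ and those of $K_2$ by $V_j^0(x,y)$, for $0\le j<n/2$. By Lemma \ref{V}, this multiplies each determinant by a constant that is the same for the two regions. The new column $j$ vanishes at $x=0,2,\dots,2j-2$, and not at $x=2j$. So the new matrices for $R_n^0$ are triangular and invertible, and the constants are nonzero. In the ratio of the determinants for $R_n$ and $R_n^0$, only the $k$ remaining rows and the columns $j=\frac n2-1-t$, $0\le t<k$, survive.

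Put
\[
A_c(\theta,g)=\frac1{\Gamma(\theta-g+1)\,\Gamma(c+2\theta+g+1)} .
\]
In these rows and columns,
\begin{align*}
V_j^1(x+1,y)&=\frac{\Gamma(x+y+1-2j)\,\Gamma(y-j)\,\Gamma(\frac x2+1)}{\Gamma(x+2)\,\Gamma(y+1)}\,A_{c_1}(\beta+t,g),\\
V_j^0(x,y)&=\frac{\Gamma(x+y-2j)\,\Gamma(y-j)\,\Gamma(\frac x2+1)}{\Gamma(x+1)\,\Gamma(y)}\,A_{c_2}(\beta+t,g).
\end{align*}
Recall that $\Gamma(z+\alpha)\sim z^\alpha\Gamma(z)$. As $n\to\infty$, each of the two prefactors is therefore asymptotic to a quantity independent of $g$ and $t$, times
\[
n^{2t-g}\,(n/2)^{g+t}\,(n/2)^{-g}\,n^{2g}\,n^{-g}=(n^3/2)^t .
\]
This is a column factor, so it cancels in the ratio.

Let $Z_c(J)=|\det(A_c(\beta+t,g))_{0\le t<k,\ g\in J}|$. The matrix defining $Z_c(J^0)$ is triangular, with diagonal entries $1/\Gamma(c+3\beta+3t+1)$. By Lemma \ref{reduce} and Proposition \ref{blocks}, the limit $\omega$ exists, and
\begin{equation}\label{limit}
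\omega=\frac{Z_{c_1}(J)^3\,Z_{c_2}(J)^3\prod_{g\in J}q(g)}{\prod_{t=0}^{k-1}\Lambda(\beta+t)},
\end{equation}
where
\[
\Lambda(\theta)=\frac{q(\theta)}{\Gamma(c_1+3\theta+1)^3\,\Gamma(c_2+3\theta+1)^3}=\frac{G(c_1+3\theta)^2}{G(c_1+3\theta+3)^2}.
\]

\subsection{Passing to a determinant of order $h$}
Fix $c\in\{c_1,c_2\}$, and consider the $\ell\times\ell$ matrices
\[
\mathcal A=\bigl(A_c(\lambda+t,g)\bigr)_{0\le t,g<\ell},\qquad \mathcal N=\bigl(A_c(s,g)\bigr)_{0\le s,g<\ell}.
\]
Up to sign, $Z_c(J)$ is the minor of $\mathcal A$ with rows $t\ge h$ and columns $J$.

Let $W(\theta)=\Gamma(\theta+1)\Gamma(c+\ell+2\theta)$. For $0\le g<\ell$, the product $W(\theta)A_c(\theta,g)$ is a polynomial in $\theta$ of degree $\ell-1$. The Vandermonde determinant is translation invariant and $\mathcal N$ is triangular, so
\begin{equation}\label{detA}
\det\mathcal A=\prod_{t=0}^{\ell-1}\frac{W(t)}{W(\lambda+t)\,\Gamma(c+3t+1)} .
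\end{equation}
Lagrange interpolation gives $\mathcal N=\mathcal L\mathcal A$, where
\[
\mathcal L_{s,t}=L_t(s)\,W(\lambda+t)/W(s)
\]
and the $L_t$ are the Lagrange basis polynomials for the nodes $\lambda,\dots,\lambda+\ell-1$. Thus $\mathcal A^{-1}=\mathcal N^{-1}\mathcal L$.

The inverse of $\mathcal N$ is lower triangular, with entries
\[
(\mathcal N^{-1})_{g,s}=(-1)^{g-s}(c+3g)\frac{\Gamma(c+g+2s)}{(g-s)!}\qquad(s\le g).
\]
This is an inversion of Gould--Hsu type \cite{GH}. To check it, multiply by $\mathcal N$ on the right. The diagonal entries are $1$. For $g'<g$, the $(g,g')$ entry is a multiple of the $(g-g')$th difference in $s$ of $\Gamma(c+g+2s)/\Gamma(c+g'+2s+1)$. This is a polynomial of degree $g-g'-1$, so the entry is $0$.

By Jacobi's theorem on complementary minors, $Z_c(J)$ is $\det\mathcal A$ times the absolute value of the minor of $\mathcal A^{-1}$ with rows $H$ and columns $t<h$. For such $t$,
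\[
L_t(s)=\frac{E(s)}{E(\lambda+t)}\,\widetilde L_t(s),\qquad E(s)=(\beta-s)_k=\frac{\Gamma(\lambda+\ell-s)}{\Gamma(\beta-s)},
\]
where the $\widetilde L_t$ are the Lagrange basis polynomials for the first $h$ nodes.

Take out the row factors $(-1)^g(c+3g)$ and the column factors
\[
\frac{W(\lambda+t)}{E(\lambda+t)}=\Gamma(\lambda+t+1)\,\Gamma(h-t)\,\frac{\Gamma(c+\ell+2\lambda+2t)}{\Gamma(\ell-t)} .
\]
Then replace the $\widetilde L_t(s)$ by the polynomials $\binom sl$, $0\le l<h$. This change of basis has determinant $1$. The entries become
\[
\sum_{s=l}^g(-1)^s\binom sl\frac{\Gamma(c+g+2s)}{(g-s)!}\frac{E(s)}{W(s)}=\frac{\Psi_l(g)}{l!\,\Gamma(\beta-l)} ,
\]
because the terms of $\Psi_l(g)$ with $s>g$ vanish. Since $\prod_l l!\,\Gamma(\beta-l)=\prod_t\Gamma(\lambda+t+1)\Gamma(h-t)$, we obtain
\begin{equation}\label{Z}
Z_c(J)=\det\mathcal A\cdot U_c\prod_{g\in H}(c+3g).
\end{equation}

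\begin{proof}[Proof of Proposition \ref{exact}]
Substitute \eqref{detA} and \eqref{Z} into \eqref{limit}, and use $J=\{0,\dots,\ell-1\}\setminus H$. The factors $q$ and $\Gamma(c+3t+1)$ combine into values of $\Lambda$, which telescope:
\[
\frac{\prod_{t=0}^{\ell-1}\Lambda(t)}{\prod_{t=0}^{k-1}\Lambda(\beta+t)}=\frac{G(c_1)^2\,G(c_1+3\ell+3\lambda)^2}{G(c_1+3\beta)^2\,G(c_1+3\ell)^2}.
\]
Since $c_2=c_1+1$, the product of $W(t)/W(\lambda+t)$ over $0\le t<\ell$ and both values of $c$ is
\[
\left[\frac{G(\ell+1)\,G(\lambda+1)}{G(\ell+\lambda+1)}\right]^2\frac{G(c_1+3\ell)\,G(c_1+\ell+2\lambda)}{G(c_1+\ell)\,G(c_1+3\ell+2\lambda)} .
\]
It occurs cubed. The remaining factors are $(U_{c_1}U_{c_2})^3$ and the product over $g\in H$ of $(c_1+3g)^3(c_2+3g)^3/q(g)$. Together these give \eqref{omega}.
\end{proof}

\section{Proof of Theorem \ref{asym}}

For fixed $\alpha$, Stirling's formula for the Barnes function gives
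\[
\log\frac{G(z+1+\alpha)}{G(z+1)}=\alpha\left(z\log z-z+\tfrac12\log2\pi\right)+\frac{\alpha^2}2\log z+o(1),\qquad z\to\infty .
\]
In each of the two fractions of $\Phi(\ell)$, the terms linear in $\alpha$ cancel. Hence
\begin{equation}\label{Phi}
\Phi(\ell)\sim\ell^{3\lambda a+3\lambda^2}(3\ell)^{3\lambda^2}=\left\{3^{\lambda^2}\ell^{\lambda(a+2\lambda)}\right\}^3 .
\end{equation}
As $\ell=r_m+O(1)$, this proves the theorem for $m=1$.

For general $m$, it suffices to consider sequences along which $r_j/\ell\to\zeta_j$, where $0<\zeta_1<\dots<\zeta_m=1$. The set $H$ consists of $m-1$ runs of consecutive integers. The $j$th run has length $b_j/2$, and its elements are $r_j+O(1)$. We claim that
\begin{equation}\label{U}
U_c\sim\prod_{g\in H}g^{c-1}(\ell^3-g^3)^\lambda\prod_{\substack{g,g'\in H\\ g<g'}}(g'^3-g^3).
\end{equation}

Let $\Delta$ be the forward difference in $g$. Fix $\mu\ge0$, and let $g/\ell\to\zeta\in(0,1)$. Then
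\[
\Delta^\mu\Psi_l(g)=\sum_{s=l}^{\ell-1}(-1)^s\binom{\beta-l-1}{s-l}(c+3s-\mu)_\mu\,Y_s,\qquad
Y_s=\frac{\Gamma(c+g+2s)\,\Gamma(\lambda+\ell-s)}{\Gamma(g+\mu-s+1)\,\Gamma(c+\ell+2s)} .
\]
For fixed $s$ we have $Y_s\sim\ell^{\lambda-1-\mu}\zeta^{c+3s-1-\mu}$. Also $Y_s=0$ for $s>g+\mu$, while for $s<g+\mu$ and large $\ell$,
\[
0<\frac{Y_{s+1}}{Y_s}=\frac{(c+g+2s)_2}{(c+\ell+2s)_2}\cdot\frac{g+\mu-s}{\lambda+\ell-1-s}\le\frac{g+\mu}{\ell-1}.
\]
The last bound tends to $\zeta<1$. The binomial coefficients are bounded in $s$, because $\beta-l-1\ge\lambda>0$. By dominated convergence and the binomial series,
\begin{equation}\label{conv}
\ell^{\mu+1-\lambda}\Delta^\mu\Psi_l(g)\to(-1)^l\phi_l^{(\mu)}(\zeta),\qquad
\phi_l(\zeta)=\zeta^{c-1+3l}(1-\zeta^3)^{\beta-l-1}.
\end{equation}

For any $h$ points $z_i\in(0,1)$,
\begin{equation}\label{vdm}
\det\bigl(\phi_l(z_i)\bigr)=\prod_iz_i^{c-1}(1-z_i^3)^\lambda\prod_{i<i'}(z_{i'}^3-z_i^3).
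\end{equation}
In the determinants of $(\Psi_l(g))$ and of $(\ell^{\lambda-1}\phi_l(g/\ell))$, replace the rows of each run by the successive differences at its first element. Multiply each difference of order $\mu$ by $\ell^{\mu+1-\lambda}$. By \eqref{conv}, both determinants then converge, up to sign, to $\det(\phi_l^{(\mu)}(\zeta_j))$. This is a confluent case of \eqref{vdm}, and it is nonzero because $\zeta_1,\dots,\zeta_{m-1}$ are distinct points of $(0,1)$. So the two determinants are asymptotically equal in absolute value. The product of Gamma quotients in $U_c$ is asymptotic to $\prod_{t<h}\ell^{c+2\lambda+3t}$. Now \eqref{U} follows from \eqref{vdm}.

Inserting \eqref{Phi} and \eqref{U} into \eqref{omega} gives
\[
\omega\sim\frac{G(c_1)^2}{G(c_1+3\beta)^2}\Biggl\{3^{\lambda^2}G(\lambda+1)^2\ell^{\lambda(a+2\lambda)}
\prod_{g\in H}3g^{a+2}(\ell^3-g^3)^{2\lambda}\prod_{g<g'}(g'^3-g^3)^2\Biggr\}^3 .
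\]
Within the $j$th run we have $g'^3-g^3\sim3r_j^2(g'-g)$. With $\beta_j=b_j/2$, the factors $3g^{a+2}$ and the pairs inside this run contribute
\[
3^{\beta_j}r_j^{(a+2)\beta_j}(3r_j^2)^{\beta_j(\beta_j-1)}G(\beta_j+1)^2=3^{b_j^2/4}\,G\!\left(\tfrac{b_j}2+1\right)^2r_j^{\,b_j(a+b_j)/2}.
\]
The first three factors in the braces give the same expression for $j=m$. The pairs from different runs and the factors $(\ell^3-g^3)^{2\lambda}$ give $\prod_{i<j}(r_j^3-r_i^3)^{b_ib_j/2}$. This proves the theorem. \hfill$\square$

\section{Concluding remarks}

Theorem \ref{ratio} shows that the relation between $\M$ and $\M_r^3$ found by Ciucu and Fischer does not depend on either count being a product of linear factors. For example, when $b_1=b_2=2$ and $k_1=k_2=1$ we have $Z_c(J)/Z_c(J^0)=(c+9)(c^2+9c+17)/3$, so the correlation has irreducible quadratic factors in $a$.

Some questions remain. Our proof uses condition (E) to group the rows and columns in pairs, and we prove nothing when it fails. Lai and Rohatgi \cite{LR} report that even $\M_r$ then has no simple product formula. Theorem \ref{asym} does not cover upper satellites. Finally, it concerns the correlation defined through large hexagons. The electrostatic conjecture for holes in general position on the torus \cite[Conjectures 3 and 4]{CF} is not settled here.

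\end{document}
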